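\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{de}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand\theenumi{(\alph{enumi})}
\renewcommand\labelenumi{\theenumi}

\begin{document}
\title{The Cayley isomorphism property for groups of order $8m$ with $m$ odd}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be the quaternion group $Q$ or $\Z_2^3$. We determine all abelian groups $A$ of odd order for which $R\times A$ is a DCI-group. This completes the description of the DCI-groups of order $8m$ with $m$ odd, and disproves the conjecture of Kov\'acs and Muzychuk on coprime direct products. We also determine the odd square-free $n$ for which $R\times\Z_n$ is a CI-group.
\end{abstract}

\section{Introduction}

For a subset $S$ of a finite group $G$, the Cayley digraph $Cay(G,S)$ has vertex set $G$ and arcs $(g,gs)$ for $s\in S$. It is undirected when $S=S^{-1}$. We call $G$ a DCI-group if $Cay(G,S)\cong Cay(G,T)$ always implies that an automorphism of $G$ maps $S$ to $T$, and a CI-group if this holds for undirected graphs. Both properties pass to subgroups \cite{BF}. Muzychuk \cite{Muz95,Muz97} showed that a cyclic group of odd order is a DCI-group exactly when its order is square-free.

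Somlai \cite{Som} proved that $Q\times\Z_p$ and $\Z_2^3\times\Z_p$ are DCI-groups for primes $p>3$, where $Q$ is the quaternion group of order $8$. For the second family see also Dobson and Spiga \cite{DS}. These results are instances of a conjecture of Kov\'acs and Muzychuk \cite{KM}, recently restated as open by P\'alfy \cite{Pal}: a direct product of DCI-groups of coprime orders is a DCI-group. It has been confirmed for $\Z_p^3\times\Z_q$ \cite{MS}, $\Z_p^4\times\Z_q$ \cite{KR}, $\Z_2^5\times\Z_p$ \cite{Rya}, and $\Z_p^2\times\Z_q^2$ and $\Z_p^2\times\Z_n$ with $n$ square-free \cite{K5}. Abelian groups of cube-free order are studied in \cite{WQYG}.

The conjecture predicts that $\Z_p$ in Somlai's theorem can be replaced by any DCI-group of odd order. We find exactly which groups can replace it.

\begin{Thm}\label{main}
Let $R$ be $Q$ or $\Z_2^3$, and let $A$ be an abelian group of odd order. Then $R\times A$ is a DCI-group if and only if both of the following hold:
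\begin{enumerate}
\item $A$ is $1$, $\Z_p$ or $\Z_p\times\Z_q$ for primes $p,q$, not necessarily distinct;
\item $R\times A$ is not $Q\times\Z_3\times\Z_q$ with $q\equiv1\pmod 3$.
\end{enumerate}
\end{Thm}

By \cite[Theorem 2]{Pal}, every DCI-group of order $8m$ with $m$ odd has the form $R\times A$, so Theorem~\ref{main} lists all of them. In particular it lists all non-abelian nilpotent DCI-groups. One of our constructions also works in odd order, and $\Z_p^5$ is a DCI-group \cite{FK}. This gives the following.

\begin{cor}\label{conj}
The Kov\'acs--Muzychuk conjecture is false. None of $Q\times\Z_{21}$, $\Z_2^3\times\Z_3^3$, $\Z_2^3\times\Z_{105}$ and $\Z_3^5\times\Z_7^5$ is a DCI-group.
\end{cor}

For undirected graphs the two choices of $R$ behave differently.

\begin{Thm}\label{undir}
Let $n$ be odd and square-free.
\begin{enumerate}
\item $Q\times\Z_n$ is a CI-group.
\item $\Z_2^3\times\Z_n$ is a CI-group if and only if $n$ has at most two prime factors, or has exactly three and one of them is congruent to $3$ modulo $4$.
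\end{enumerate}
\end{Thm}

Dobson and Morris \cite{DM} have recently obtained DCI results for families of groups with a cyclic subgroup of index two. The groups $Q\times\Z_n$ have such a subgroup. We have not checked whether any of them is in the final list of \cite{DM}, so our positive results on these groups may overlap with theirs. Any DCI statement about them must exclude the examples of Section~\ref{neg}, which can be verified by hand.

Section~\ref{tech} fixes notation and Section~\ref{basic} contains the tools. The positive part of Theorem~\ref{main} is proved in Section~\ref{pos}. It uses the classification of finite simple groups through Theorem~\ref{prim}. The negative part and Corollary~\ref{conj} are proved in Section~\ref{neg}, independently of the earlier sections. Section~\ref{und} contains the proof of Theorem~\ref{undir}.

\section{Technical details}\label{tech}

Permutations act on the left, and $H^y=y^{-1}Hy$. The Hall $\pi$-subgroup of a nilpotent group $M$ is $O_\pi(M)$, and $n_s$ is the $s$-part of an integer $n$.

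Let $Y\le Sym(\Omega)$ be transitive, and fix a point $0\in\Omega$ with stabilizer $Y_0$. The orbits of $Y$ on $\Omega^2$ are called \emph{colours}, and $c(y)$ is the colour of $(0,y0)$. Thus $c(y)=c(y')$ means $y'\in Y_0yY_0$, and it implies $c(y^{-1})=c(y'^{-1})$.

\begin{de}
The $2$-closure $Y^{(2)}$ consists of the permutations of $\Omega$ that preserve every colour.
\end{de}

The group $Y^{(2)}$ preserves every $Y$-invariant digraph and partition.

Let $G\le Y$ be regular, with all its subgroups normal. We call $M\le G$ a \emph{block subgroup} if its orbits, the \emph{$M$-blocks}, form a $Y$-invariant partition. Every invariant partition arises in this way. Intersections and products of block subgroups are block subgroups. A subset $X\subseteq G$ is \emph{invariant} if $X0$ is a union of $Y_0$-orbits. Then $\langle X\rangle$ is a block subgroup, since its orbits are the components of a $Y$-invariant digraph.

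If $N<M$ are block subgroups with no block subgroup between them, we call $M/N$ a \emph{step}. The stabilizer of an $M$-block $C$ then induces a primitive group $S_C$ on the $N$-blocks in $C$. If these groups are solvable along one maximal chain of block subgroups, then $Y$ is solvable.

\section{Basic ideas}\label{basic}

\begin{lem}[Babai \cite{Bab}]\label{babai}
$G$ is a DCI-group (CI-group) if and only if, for every Cayley digraph (undirected Cayley graph) $\Gamma$ of $G$, all regular subgroups of $Aut(\Gamma)$ isomorphic to $G$ are conjugate in $Aut(\Gamma)$.
\end{lem}

\begin{de}
$G$ is a DCI$^{(2)}$-group if any two regular subgroups $G_1,G_2\cong G$ of a symmetric group are conjugate in $\langle G_1,G_2\rangle^{(2)}$.
\end{de}

Such a group is a DCI-group. Cyclic groups of square-free order \cite{Muz95} (see also \cite{DM}), $\Z_p^2$ \cite{HM} and $\Z_2^3$ \cite{Som} are DCI$^{(2)}$-groups.

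\begin{lem}\label{crit}
Regular subgroups $G_1,G_2$ of $Y$ are conjugate in $Y^{(2)}$ if and only if there is an isomorphism $\phi:G_1\to G_2$ with $c(\phi(g))=c(g)$ for all $g$. If an isomorphism satisfies $c(\phi(g))\in\{c(g),c(g^{-1})\}$ for all $g$, then they are conjugate in the automorphism group of every $Y$-invariant undirected graph.
\end{lem}
\begin{proof}
The permutation $g0\mapsto\phi(g)0$ conjugates $G_1$ to $G_2$. It maps the pair $(g0,gh0)$, of colour $c(h)$, to a pair of colour $c(\phi(h))$. Conversely, a conjugating element of $Y^{(2)}$ can be chosen to fix $0$, and then it has this form.
\end{proof}

A Sylow $2$-subgroup of $Sym(8)$ has exactly two regular subgroups isomorphic to $Q$ and two isomorphic to $\Z_2^3$. The next lemma can be read off from their list in \cite[Lemmas 3 and 4 of the arXiv version]{Som}.

\begin{lem}\label{eight}
Let $R_1,R_2\cong R$ be regular subgroups of a $2$-group of degree $8$. Define $\sigma:R_1\to R_2$ by $\sigma(r)0=r0$, and put $t_r=r^{-1}\sigma(r)$. Then $\sigma$ commutes with inversion. If it is not an isomorphism, then $R_1$ has a central subgroup $Z=\langle z\rangle$ of order $2$ with the following properties.
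\begin{enumerate}
\item For $s\notin Z$, the element $t_s$ fixes $r0$ if $r\in\langle z,s\rangle$, and maps $r0$ to $rz0$ otherwise.
\item For $r\notin Z$, let $\tau_r$ be the transposition of $r$ and $rz$. Then $\sigma\tau_r$ is an isomorphism.
\item If $R=Q$, then $\sigma(r)x0=xr0$, so $\sigma$ is an anti-isomorphism.
\end{enumerate}
\end{lem}

In this case we say that $\sigma$ is \emph{crossed}. We also need Schur's power map argument \cite[\S23]{Wie}.

\begin{lem}\label{schur}
Let $G_1,G_2$ be abelian regular subgroups of $Y$.
\begin{enumerate}
\item Let $X\subseteq G_1$ be invariant and $s$ a prime. The elements $g$ for which $s$ does not divide $|\{x\in X:x^s=g\}|$ form an invariant set.
\item If $g_j\in G_j$, $c(g_1)=c(g_2)$ and $\gcd(m,|G_1|)=1$, then $c(g_1^m)=c(g_2^m)$.
\end{enumerate}
\end{lem}
\begin{proof}
The adjacency matrix of the $Y$-invariant relation defined by $X$ corresponds to $\sum_{x\in X}x$. Its $s$-th power is $Y$-invariant and is congruent to $\sum_{x\in X}x^s$ modulo $s$. This gives (a). If $s\nmid|G_1|$, then $g\mapsto g^s$ is a bijection, so it permutes the colour classes. The permutation is determined by the adjacency matrices, so it is the same for $G_1$ and $G_2$. This gives (b).
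\end{proof}

The following lemma describes the colours between two blocks. It refines the linking of blocks used in \cite{Som}.

\begin{lem}\label{link}
Let $G\le Y$ be regular and $M$ a block subgroup. Assume that $G$ is abelian, or that $G=Q\times A$ with $A$ abelian of odd order and $M\le A$. Let $K$ be the kernel of $Y$ on the $M$-blocks and $B=M0$. For every $g\in G$ of order prime to $|M|$ there is a subgroup $D_g\le M$ such that the following hold for all $\omega\in B$.
\begin{enumerate}
\item $K$ permutes the $D_g$-orbits, and $kg\omega\in D_g\,gk\omega$ for $k\in K$.
\item Each $K_\omega$-orbit in $gB$ is a union of $D_g$-orbits. Hence $gK_0\omega\subseteq K_0g\omega$.
\item Suppose that $g'$ has order prime to $|M|$, lies in a regular subgroup of $Y$ isomorphic to $G$, and satisfies $g'0=g0$. Then $g'\omega\in D_g\,g\omega$.
\item $D_{gh}\le D_gD_h$ if $h\in G$ also has order prime to $|M|$.
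\end{enumerate}
\end{lem}
\begin{proof}
Write the $K_0$-orbits in $gB$ as $gS0$ with $S\subseteq M$. Let $D_g$ consist of the $d\in M$ with $dS=S$ for all these $S$.

The group $K\langle g\rangle$ acts on $M\langle g\rangle0$ with point stabilizer $K_0$ and with an abelian regular subgroup. Choose $n>0$ with $n\equiv1\pmod{|M|}$ and $g^n=1$. For each prime $s\mid n$ the $s$-th power map is injective on the cosets of $M$. So repeated use of Lemma~\ref{schur}(a) shows that $S=\{x^n:x\in gS\}$ is invariant for this action. Therefore both
\[ \mathcal E_S(m0)=gmS0\qquad\text{and}\qquad \mathcal E'_S(m0)=mS0\qquad(m\in M) \]
define $K$-invariant relations.

Two points of $gB$ lie in the same sets $\mathcal E_S(\omega)$ exactly when they lie in one $D_g$-orbit. The same holds for $B$ and the sets $\mathcal E'_S(\omega)$. So $K$ permutes the $D_g$-orbits in $B$, and by conjugation with $G$ it permutes those in every block. Moreover
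\[ kg\,\mathcal E'_S(\omega)=\mathcal E_S(k\omega)=gk\,\mathcal E'_S(\omega). \]
This proves (a), and (b) follows.

The partition of $gB$ into $D_g$-orbits depends only on $K$, $B$ and $gB$. By (a), both $g$ and $g'$ induce $K$-equivariant maps from $B$ to this partition. They agree at $0$, so they are equal, which is (c).

Finally, $g:B\to gB$ and $ghg^{-1}:gB\to ghB$ are $K$-equivariant modulo $D_gD_h$. So $K_0$ stabilizes the set $D_gD_h\,gh0$, and (b) gives (d).
\end{proof}

\begin{lem}\label{lin}
Let $G_j=R_j\times A_j\cong R\times\Z_p^2$ $(j=1,2)$ be regular subgroups of $Y$, where $p$ is odd, and $R=\Z_2^3$ or $p=3$. Suppose that $\langle A_1,A_2\rangle$ is a $p$-group with orbit $A_10$, and define $\sigma:A_1\to A_2$ by $\sigma(a)0=a0$. Let $\alpha:R_1\to R_2$ be a bijection commuting with inversion such that $c(\alpha(r)\sigma(a))=c(ra)$ for all $r,a$. Then the same identity holds with $\sigma$ replaced by some isomorphism $\beta:A_1\to A_2$.
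\end{lem}
\begin{proof}
The $p$-group induced on $A_10$ has a central subgroup of order $p$. Abelian regular groups are self-centralizing, so this subgroup is induced by subgroups $L_j\le A_j$. The groups $A_1$ and $A_2$ induce the same cyclic group on its $p$ orbits. Hence $\sigma(a)=\beta(a)f(a)$, where $\beta$ is an isomorphism with $\beta(L_1)=L_2$, and $f:A_1\to L_2$ is trivial on $L_1$ and constant on its cosets.

If $f$ is a homomorphism, then $\sigma$ is an isomorphism. Otherwise every nontrivial coset of $L_1$ has the form $a^mL_1$ with $f(a^m)\ne f(a)^m$. Here we can take $m$ odd and prime to $p$, and $m=-1$ if $p=3$. By Lemma~\ref{schur}(b), or by inversion,
\[ c\big(\alpha(r^m)\beta(a^m)f(a)^m\big)=c(r^ma^m)=c\big(\alpha(r^m)\beta(a^m)f(a^m)\big). \]
This holds for all $r$ and all $a$ in the given coset. So $c$ is constant on $x\beta(a^m)L_2$ for every $x\in R_2$, and the factor $f$ can be dropped.
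\end{proof}

The last tool is a special case of the classification of primitive groups with a nilpotent regular subgroup by Burness and Li \cite{BL}. For abelian regular subgroups it is due to Li \cite{Li}.

\begin{Thm}\label{prim}
Let $S$ be a primitive group whose degree $n$ is not a prime power. Suppose that $S$ has a regular subgroup which is abelian or isomorphic to $Q\times A$, with $A$ cyclic of odd order or $\Z_p^2$ with $p$ odd. Then one of the following holds:
\begin{enumerate}
\item $n=m^l$ with $l\ge2$, and $S\le Sym(m)\wr Sym(l)$ in product action;
\item $S$ is almost simple with socle $Alt(n)$, $M_{12}$, $M_{24}$ or $PSL_d(\ell^f)$, in its natural action.
\end{enumerate}
\end{Thm}

\section{Main result: the DCI-groups}\label{pos}

\begin{prop}\label{positive}
If $R\times A$ satisfies (a) and (b) of Theorem~\ref{main}, then it is a DCI$^{(2)}$-group.
\end{prop}

In Steps 1--3 we assume only that $A$ is cyclic of odd square-free order or is $\Z_p^2$ with $p$ odd. Let $G_j=R_j\times A_j$ $(j=1,2)$ be regular groups isomorphic to $R\times A$, and let $Y=\langle G_1,G_2\rangle$. We identify $G=R\times A$ with $G_1$. For a block subgroup $M=M_1$, we write $M_2$ for the subgroup of $G_2$ with the same orbits.

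\subsection{Step 1}

We may replace $G_2$ by any conjugate under $Y^{(2)}$. Choose one for which $Y$ has as many invariant partitions as possible and, subject to this, the least order. Then:
\begin{itemize}
\item[(M1)] if $y\in Y^{(2)}$ and $M\le G_1$ has the same orbits as a subgroup of $G_2^y$, then $M$ is a block subgroup;
\item[(M2)] $\langle G_1,G_2^y\rangle=Y$ for all $y\in Y$.
\end{itemize}
In particular, we remain free to conjugate $G_2$ within $Y$ and to change the point $0$.

Call a set $\pi$ of primes \emph{aligned} if $O_\pi(G_1)$ and $O_\pi(G_2)$ generate a $\pi$-group whose orbit through $0$ is $O_\pi(G_1)0$. Any single prime can be aligned by Sylow's theorem.

If $Y$ is solvable, all sets of primes can be aligned at once. Indeed, a Hall system of a subgroup extends to a Hall system of $Y$, and all Hall systems of $Y$ are conjugate \cite[I.4]{DH}. So one of them reduces into $G_1$, into a conjugate of $G_2$, and into a point stabilizer.

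The proof of part (a) below follows the method of \cite{DMMS}.

\begin{lem}\label{steps}
Let $M/N$ be a step of order $n$.
\begin{enumerate}
\item $n$ is a prime power.
\item If $n$ is an odd prime, then $S_C\le AGL_1(n)$.
\item If $n=9$, then $S_C$ is solvable.
\item If $R=Q$, then $M/N$ is neither $Q$ nor $\Z_4$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E_{j,C}\le S_C$ be the regular group induced by $M_j$.

We first prove a claim. Suppose that $S_C$ is almost simple with socle $T_C$. Suppose also that for every $C$ the groups $O_s(E_{1,C})$ and $O_s(E_{2,C})$ are nontrivial, lie in $T_C$ and are conjugate in $T_C$. We claim that they can be made equal for all $C$ at once. Let $W$ be the intersection of $\prod_CT_C$ with the group induced by $Y$ on the $N$-blocks. It contains the images of both groups $O_s(M_j)$. Its projection to $T_C$ is nontrivial and normal in $S_C$, so it is $T_C$. Hence $W$ is a direct product of simple groups. Each $C$ is moved by exactly one factor, which acts faithfully on it. Conjugating in each factor separately proves the claim.

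(a) Suppose not. It suffices to find a prime $s\mid n$ and a conjugate of $G_2$ for which $O_s(M_1)$ and $O_s(M_2)$ have the same orbits on the $N$-blocks. Then $N\,O_s(M)$ is a block subgroup strictly between $N$ and $M$. If no $s$-subgroup of $S_C$ has an orbit longer than $n_s$, it is enough to align $s$. We go through Theorem~\ref{prim}.

In the product action case $n=4p^2$ and $S_C\le Sym(2p)\wr Sym(2)$, and $s=p$ works.

For $PSL_d(\ell^f)$, let $s$ be a Zsigmondy prime divisor of $\ell^{df}-1$. Then $s\mid n$ and $s\nmid f$, and the $s$-part of $|S_C|$ is $n_s$. Since $n$ is not a power of $2$, such a prime exists unless $\ell^{df}=64$. In that case the only possible degree is $21$, and $s=7$ works.

In the remaining cases we use the claim with an odd prime $s\mid n$. The groups $O_s(E_{j,C})$ are isomorphic and semiregular, so they are conjugate in $Sym(n)$. They are centralized by an odd permutation which exchanges two orbits, so they are conjugate in $Alt(n)$. Each of $M_{12}$ and $M_{24}$ has a single class of fixed-point-free elements of order $3$ \cite{Atlas}.

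(b) After aligning the prime $n$ we have $E_{1,C}=E_{2,C}$ for all $C$. Both $G_1$ and $G_2$ permute these groups, and hence so does $Y$. Therefore $E_{1,C}\trianglelefteq S_C$.

(c) A non-solvable primitive group of degree $9$ has socle $PSL_2(8)$ or $Alt(9)$, and $P\Gamma L_2(8)$ has no regular subgroup $\Z_3^2$. All regular subgroups $\Z_3^2$ are conjugate in $Alt(9)$, because $AGL_2(3)$ contains odd permutations. The claim and the argument of (b) give $E_{1,C}\trianglelefteq S_C$, a contradiction.

(d) Suppose otherwise and align $2$. A central involution of the $2$-group $\langle E_{1,C},E_{2,C}\rangle$ must be the unique involution of each $E_{j,C}$. This yields a block subgroup strictly between $N$ and $M$.
\end{proof}

\begin{lem}\label{swap}
Let $N\le M$ be joined by a maximal chain of block subgroups whose even indices are at most $2^e$. Let $\pi$ be the set of primes greater than $2^e$. Then $N\,O_\pi(M)$ is a block subgroup.
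\end{lem}
\begin{proof}
Let $s\in\pi$ be the largest prime dividing $|M:N|$, if there is one. Every index in the chain is a power of $s$ or is less than $s$. So an $s$-group stabilizing an $M$-block has orbits of length at most $|M:N|_s$ on its $N$-blocks. After aligning $s$, the groups $O_s(M_1)$ and $O_s(M_2)$ therefore have the same orbits on the $N$-blocks. Thus $N\,O_s(M)$ is a block subgroup. Multiply the chain by it and repeat.
\end{proof}

The first paragraph of the next proof uses an argument from \cite{MS}.

\begin{lem}\label{abel}
If $R=\Z_2^3$ and $A$ is cyclic, then every subgroup of $A$ is a block subgroup.
\end{lem}
\begin{proof}
It suffices to treat $P=P_1=O_p(G_1)$ for a prime $p$ dividing $|A|$. Put $P_2=O_p(G_2)$. Let $H$ be the largest block subgroup of order prime to $p$. By Lemma~\ref{steps}(a), $U=HP$ is a block subgroup. If a colour class $X\subseteq G$ meets $gP$ in a nonempty proper subset, then Lemma~\ref{schur}(a) puts $g^p$ in an invariant set of $p'$-elements. So $g^p\in H$ and $g\in U$. Consequently the colour of a pair of points in different $U$-blocks does not change when either point is moved by $P_1$. The same is true for $P_2$.

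Align $p$. In each $U$-block $C$ choose an $H$-block $B_C$. The stabilizer of $B_C$ in the $p$-group $\langle P_1,P_2\rangle$ fixes a point $0_C\in B_C$. This $p$-group acts on the $H$-blocks in $C$ as a cyclic group of order $p$. So there is an isomorphism $\sigma_C:P_1\to P_2$ with $\sigma_C(a)0_C=a0_C$. Define
\[ \theta(a\omega)=\sigma_C(a)\omega\qquad(a\in P_1,\ \omega\in B_C). \]
By the first paragraph, $\theta$ preserves the colours between different $U$-blocks. By Lemma~\ref{link}(b),(c), the pairs $(\omega,a\omega')$ and $(\omega,\sigma_C(a)\omega')$ have the same colour for $\omega,\omega'\in B_C$. So $\theta$ also preserves the colours inside $C$. Thus $\theta\in Y^{(2)}$. It maps $P_1$-orbits to $P_2$-orbits, and (M1) applies.
\end{proof}

\subsection{Step 2}

Define $\sigma:G_1\to G_2$ by $\sigma(g)0=g0$, so that $\sigma(g)\in gY_0$. When $2$ is aligned, Lemma~\ref{eight} applies to $R0$. As $\sigma$ then commutes with inversion on $R$, we also have $\sigma(r)\in Y_0r$ for $r\in R$.

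\begin{lem}\label{coord}
Assume one of the following:
\begin{enumerate}
\item $A$ is a block subgroup;
\item $R=Q$ and $A$ is cyclic;
\item $A=\Z_3^2$ and $Y$ is solvable.
\end{enumerate}
In case (b), $Y$ is solvable. Align $2$ in case (a), and all sets of primes in cases (b) and (c). Then there is an isomorphism $\beta:A_1\to A_2$ such that
\begin{equation}\label{star}
c(\sigma(r)\beta(a))=c(ra)\qquad(r\in R,\ a\in A).
\end{equation}
\end{lem}
\begin{proof}
In case (c) we have $\sigma(r)\sigma(a)\in Y_0raY_0$, and Lemma~\ref{lin} applies.

In case (a) put $L=A$ and $P=1$. In case (b) put $L=O_{3'}(A)$ and $P=O_3(A)$. Here every step has order at most $4$ or prime order. So $Y$ is solvable by Lemma~\ref{steps}, and $L$ is a block subgroup by Lemma~\ref{swap}. The restriction of $\sigma$ to $P$ is a homomorphism, because $3$ is aligned and $|P|\le3$.

In both cases let $K$ be the kernel on the $L$-blocks. As $L$ is a DCI$^{(2)}$-group, Lemma~\ref{crit} gives an isomorphism $\gamma:L_1\to L_2$ with $\gamma(l)0\in K_0l0$. Put $\beta(la)=\gamma(l)\sigma(a)$ for $l\in L$ and $a\in P$. Then $c(\sigma(r)\beta(la))=c(r\gamma(l)a)$. Since $a$ is a power of $ra$, Lemma~\ref{link}(d) gives $D_a\le D_{ra}$. By Lemma~\ref{link}(a),(b),
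\[ r\gamma(l)a0\in D_a\,ra\gamma(l)0\subseteq D_{ra}\,raK_0l0\subseteq K_0\,ral0. \qedhere \]
\end{proof}

Suppose that \eqref{star} holds. If $\sigma$ is not crossed on $R$, then $G_1$ and $G_2$ are conjugate in $Y^{(2)}$ by Lemma~\ref{crit}. If it is crossed, the same follows once we find a permutation $\tau$ of $R$ such that
\begin{equation}\label{tau}
\sigma\tau:R_1\to R_2\text{ is an isomorphism, and }c(\tau(r)a)=c(ra)\text{ for all }r,a.
\end{equation}
In particular, it suffices to find one $r\in R\setminus Z$ with $c(ra)=c(rza)$ for all $a\in A$, and to take $\tau=\tau_r$.

\subsection{Step 3}

Assume that $A$ is a block subgroup, $2$ is aligned and $\sigma$ is crossed. We use Lemma~\ref{link} with $M=A$ and $B=A0$. Let $r,s$ lie in different nontrivial cosets of $Z$ in $R$. Part (c), applied to $g=s$ and $g'=\sigma(s)$, shows that $t_s$ fixes every $D_s$-orbit in $B$. Applied to $g=r$ and $g'=t_s(rz)t_s^{-1}$, it gives
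\begin{equation}\label{move}
t_s\,rz\,\omega\in D_r\,r\,t_s\omega\qquad(\omega\in B).
\end{equation}
If $t_s$ fixes every $D_r$-orbit in $B$, then \eqref{move} and part (b) give $c(rza)=c(ra)$ for all $a$. We have proved the following.

\begin{lem}\label{alt}
If no $\tau_r$ satisfies \eqref{tau}, then for all $r,s$ in different nontrivial cosets of $Z$, the element $t_s$ moves some $D_r$-orbit in $B$. In particular $D_s\not\le D_r$.
\end{lem}

\begin{lem}\label{Ablock}
If $|A|$ is a product of at most two primes, then some $\tau_r$ satisfies \eqref{tau}.
\end{lem}
\begin{proof}
Suppose not. By Lemma~\ref{alt}, $A$ has three pairwise incomparable subgroups. So $A=\Z_p^2$, and $D_r$ is a line for every $r\notin Z$. On the affine plane $B$ the group $K$ preserves three parallel classes, so it acts by maps $v\mapsto\mu v+w$. The translations form the unique Sylow $p$-subgroup of this action. Hence $A_2$ acts on $B$ by translations, and each $t_r$ acts as a linear map $\phi_r$. For $r\notin Z$, Lemma~\ref{alt} gives $\phi_r\ne1$, so $\phi_r-1$ has image $D_r$.

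Let $r,s$ lie in different nontrivial cosets of $Z$, and let $a_2\in A_2$ act on $B$ as translation by $a$. Since $a_2$ commutes with $\sigma(r)$, we have $r^{-1}a_2r=t_ra_2t_r^{-1}$. This element acts on $B$ as translation by $\phi_r(a)$, and likewise for $s$. Lemma~\ref{link}(a), with $k=s^{-1}a_2s$ and $g=s^{-1}r$, gives $\phi_r(a)-\phi_s(a)\in D_{s^{-1}r}$.

So the rank one maps $\phi_r-1$ and $\phi_s-1$ have different images, while their difference has rank at most one. They therefore have the same kernel. But $\phi_r$ and $\phi_s$ generate a $2$-group. By Maschke's theorem the common kernel has an invariant complementary line, and this line contains both images. Thus $D_r=D_s$, a contradiction.
\end{proof}

\subsection{Step 4}

Now let $G$ be as in Proposition~\ref{positive}. We use induction on $|A|$. By Steps 2 and 3 we may assume that $A$ is not a block subgroup. Let $H$ be the largest block subgroup contained in $R$.

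\medskip\noindent\textbf{Case 1: $HA$ is not a block subgroup.}
We show that this cannot happen. By Lemma~\ref{swap} we have $|R:H|>2$, so $|H|\le2$. A step above $H$ has the form $HL/H$ with $1<L<A$. Thus $L$ has prime order, and it is a block subgroup by Lemma~\ref{swap}.

By Lemma~\ref{steps}(b), $L_1$ and $L_2$ induce the same group on each $L$-block. The elements of $Y$ that act on every $L$-block as an element of this group form a normal subgroup $W$. Call two $L$-blocks equivalent if $W$ has the same kernel on both. The unions of the classes are the blocks of a block subgroup $\Theta\ge L$. For inequivalent $L$-blocks, the kernel on one is transitive on the other. So the colour of a pair in different $\Theta$-blocks depends only on the two $L$-blocks. On a whole $\Theta$-block, $L_1$ and $L_2$ induce the same group.

We claim that $\Theta\le HL$. Otherwise take a step $M/(\Theta\cap HL)$ with $M\le\Theta$. If it has odd order, then $MH=HA$ is a block subgroup, contrary to assumption. So $M/L$ is a $2$-group. Align $2$. On each $M$-block the $2$-group $\langle O_2(M_1),O_2(M_2)\rangle$ centralizes $L$, so its orbits meet each $L$-block at most once. Hence $O_2(M_1)$ and $O_2(M_2)$ have the same orbits. Then $O_2(M)\le H$, a contradiction.

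By induction, $G_1$ and $G_2$ are conjugate on the set of $L$-blocks by an element $\bar\theta$ of the $2$-closure of that action. Each $\Theta$-block $C$ consists of at most two $L$-blocks, so some $y_C\in Y$ agrees with $\bar\theta$ on them. The permutation that equals $y_C$ on each $C$ lies in $Y^{(2)}$. By (M1), $A$ is a block subgroup, a contradiction.

\medskip
So $HA$ is a block subgroup. By Lemma~\ref{swap}, either $H=R$, or $H/1$ is a step of order $4$. By Lemma~\ref{abel}, $A=\Z_p^2$ if $G$ is abelian.

\medskip\noindent\textbf{Case 2: $H/1$ is a step of order $4$.}
Here $G$ is abelian by Lemma~\ref{steps}(d), and $A=\Z_3^2$ by Lemma~\ref{swap}. A maximal chain through $H$ and $HA$ shows that $Y$ is solvable. So \eqref{star} holds, and we may assume that $\sigma$ is crossed. The elements $t_s$ preserve $H0$, so $H=\langle z,s\rangle$ for some $s$.

On each $H$-block, $H_1$ and $H_2$ both induce the normal Klein four-subgroup of $Sym(4)$. So $t_s$ acts on $gH0$ as an element $f(g)\in H$. Let $r\in R\setminus H$; then $f(1)=1$ and $f(r)=z$. For $a\in A$ put $h=ra$, so that $h^3=r$. The element
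\[ t=t_s\,(h^{-1}t_sh)\,(h^{-2}t_sh^2) \]
acts on $H0$ as $v=f(1)f(h)f(h^2)$, and on $hH0$ as $f(h)f(h^2)f(h^3)=vz$. Thus $vt$ fixes $0$ and maps $ra0$ to $rza0$. So $\tau_r$ satisfies \eqref{tau}.

\medskip\noindent\textbf{Case 3: $H=R=\Z_2^3$.}
Align $p$, and let $K$ be the kernel on the $R$-blocks. As $R$ is a DCI$^{(2)}$-group, there is an isomorphism $\alpha:R_1\to R_2$ with $\alpha(r)0\in K_0r0$. Lemma~\ref{link}(b) gives $c(a\alpha(r))=c(ar)$ for all $a,r$. Taking inverses, we get $c(\alpha(r)\sigma(a))=c(\alpha(r)a)=c(ra)$. Lemmas~\ref{lin} and~\ref{crit} finish this case.

\medskip\noindent\textbf{Case 4: $H=R=Q$.}
By Lemma~\ref{steps}(d), the centre $Z=\langle z\rangle$ of $Q$ is a block subgroup. By Lemma~\ref{swap}, $3$ divides $|A|$. So $A$ is $\Z_3$, $\Z_3^2$ or $\Z_{3q}$ with $q\equiv2\pmod3$. The group $Y$ is solvable. We align all sets of primes and obtain \eqref{star}, and we may assume that $\sigma$ is crossed.

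\begin{lem}\label{modZ}
For each $a\in A$, the $Z$-blocks of $ia0$, $ja0$ and $ka0$ lie in one $Y_0$-orbit.
\end{lem}
\begin{proof}
We work on the set of $Z$-blocks, where the regular groups are abelian. We apply Lemma~\ref{link} to $\bar R=R/Z$, with kernel $\bar K$. Let $\Delta$ be the set of $b\in A$ for which $\bar K_0$ is intransitive on $b\bar R0$. Equivalently, $D_b\ne\bar R$. The set $\Delta\bar R$ is invariant, and the statement is clear for $a\notin\Delta$.

The group $F=\langle A_1,A_2\rangle$ has odd order, and $F0=A0$. So $F_0$ acts on $\bar R0$ through the subgroup of order $3$ of $Aut(\bar R)$. This action is nontrivial. Otherwise every $F$-orbit on the $Z$-blocks would have length $|A|$, so $ZA$ would be a block subgroup, and so would $A$ by Lemma~\ref{swap}.

For $f\in F$ and $a\in A$, write $fa0=a'0$ with $a'\in A$. Let $\chi(f,a)$ be the action of $t=a'^{-1}fa\in F_0$ on $\bar R0$. If $b\in\Delta$ and $tb0=b'0$ with $b'\in A$, then $b'\in\Delta$. By Lemma~\ref{link}(c), applied to $b'$ and $tbt^{-1}$, the elements $b'^{-1}tb$ and $t$ agree on $\bar R0$ modulo $D_{b'}$. Distinct automorphisms of $\bar R$ of order dividing $3$ cannot agree modulo a proper subgroup. Hence
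\begin{equation}\label{chi}
\chi(f,ab)=\chi(f,a)\qquad(b\in\Delta).
\end{equation}
In the same way, Lemma~\ref{link}(c) gives $\chi(\sigma(b),1)=1$ for $b\in\Delta$.

Suppose that $\Delta$ generates $A$. Then the invariant digraph defined by $\Delta\bar R$ is connected, so $\sigma(\Delta)$ generates $A_2$. By \eqref{chi}, $\chi$ depends only on $f$, and so it is a homomorphism on $F$. It is trivial on $A_1$ and on $A_2$, which contradicts the nontrivial action of $F_0$.

So $\langle\Delta\rangle$ has order $1$, $3$ or $q$, and $R\langle\Delta\rangle$ is a block subgroup. Take a $3$-element $t\in F_0$ that acts nontrivially on $\bar R0$. It preserves $\langle\Delta\rangle0$ and fixes $0$. Therefore it fixes $\langle\Delta\rangle0$ pointwise; for order $q$ this follows from Lemma~\ref{steps}(b) and $3\nmid q-1$. For $b\in\Delta$ we have $\chi(t,b)=\chi(t,1)\ne1$. So $t$ permutes the $Z$-blocks of $ib0$, $jb0$, $kb0$ cyclically.
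\end{proof}

Let $K$ be the kernel on the $R$-blocks. The element $z$ is central in $Y$, so $K$ acts on $V_a=\mathbb R[Ra0]/(1+z)\mathbb R[Ra0]$ for each $a\in A$. We identify $V_a$ with the quaternion algebra $\mathbb H$ by $xa0\mapsto x$. On $V_1$, the groups $R_1$ and $R_2$ act by left and right multiplication, so $V_1$ is absolutely irreducible.

A nonzero $K$-homomorphism $V_1\to V_a$, if one exists, is thus unique up to a real factor. It commutes with $R_1$, so it is right multiplication by some $s_a\in\mathbb H^*$. Conjugating by $A_1$ and composing these maps, we see that such elements $a$ form a subgroup, on which $a\mapsto s_a\mathbb R^*$ is a homomorphism to $\mathbb H^*/\mathbb R^*\cong SO(3)$. Its image is abelian of odd order, so it consists of rotations about one axis.

For a colour $X$ and $a\in A$ put
\[ X_a=\{x\in R:c(xa)=X\},\qquad \xi(X,a)=\sum_{x\in X_a}x\in\mathbb H. \]
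Right multiplication by $\xi(X,a)$ is a $K$-homomorphism $V_1\to V_a$, and the coordinates of $\xi(X,a)$ lie in $\{0,\pm1\}$. Among nonzero quaternions with such coordinates, the pure ones give rotations of order $2$. Those of type $1+i$ give order $4$. Those of type $1+i+j$ give an angle with cosine $-1/3$, so infinite order. Hence each $\xi(X,a)$ is $0$, $\pm1$ or $\pm1\pm d$, for one fixed
\[ d=d_1+d_2+d_3,\qquad d_1=\pm i,\quad d_2=\pm j,\quad d_3=\pm k. \]

Let $\tau$ be the anti-automorphism of $Q$ that exchanges $d_1$ and $d_2$ and fixes $d_3$. Its linear extension fixes every $\xi(X,a)$. By Lemma~\ref{modZ}, $|X_a\cap xZ|$ is the same for all $x\notin Z$. A subset of $Q$ is determined by its sum in $\mathbb H$ and the sizes of its intersections with the cosets of $Z$. So $\tau(X_a)=X_a$, and $\tau$ satisfies \eqref{tau}. This completes the proof of Proposition~\ref{positive}.\qed

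\section{Main result: the groups that are not DCI}\label{neg}

Our first isomorphism shears along a central subgroup, as in Muzychuk's examples for elementary abelian groups \cite{Muz03}. The shear is compensated by multipliers on factors of coprime order.

\begin{prop}\label{shear}
Let $\ell$ be a prime and $P$ an $\ell$-group with a central subgroup $Z=\langle z\rangle$ of order $\ell$ and abelian quotient $V=P/Z$. Let $y_1,\dots,y_m\in V$ be distinct and nonzero, with sum $0$. Suppose that $F:V\to\Z_\ell$ is a function whose differences $d_i(x)=F(x+y_i)-F(x)$ satisfy
\[ d_i(x+y_i)=d_i(x),\qquad d_1(x)+\dots+d_m(x)=1\qquad(x\in V). \]
If $p_1,\dots,p_m$ are primes congruent to $1$ modulo $\ell$, not necessarily distinct, then $G=P\times\Z_{p_1}\times\dots\times\Z_{p_m}$ is not a DCI-group.
\end{prop}
\begin{proof}
We regard $F$ and the $d_i$ as functions on $P$, with values in $\{0,\dots,\ell-1\}$. Choose preimages $r_i\in P$ of the $y_i$, epimorphisms $\psi_i:\Z_{p_i}^*\to\Z_\ell$, and elements $\mu_i$ with $\psi_i(\mu_i)=1$. Writing $v=(v_1,\dots,v_m)$, put
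\begin{align*}
S_i&=\{(r_iz^{\psi_i(v_i)},v):v_i\ne0\},\\
T_e&=\{(1,v):\text{all }v_i\ne0,\ \textstyle\sum_i\psi_i(v_i)=e\},\\
W&=\{(1,v):v\text{ has support }\{1,\dots,i\}\text{ for some }1\le i<m\}.
\end{align*}
Let $S^{(e)}=S_1\cup\dots\cup S_m\cup W\cup T_e$. Consider the permutation
\[ f(x,v)=\big(xz^{F(x)},(\mu_i^{d_i(x)}v_i)_i\big). \]

Let $g=(x,v)$. If $s=(r_iz^e,w)\in S_i$, then $f(g)^{-1}f(gs)$ has $P$-coordinate $r_iz^{e+d_i(x)}$ and $i$-th coordinate $\mu_i^{d_i(x)}w_i$. So it lies in $S_i$. If $s=(1,w)$, then $f(g)^{-1}f(gs)=(1,(\mu_i^{d_i(x)}w_i)_i)$. This lies in $W$ if $s\in W$, and in $T_1$ if $s\in T_0$. As $|T_0|=|T_1|$, the map $f$ is an isomorphism from $Cay(G,S^{(0)})$ to $Cay(G,S^{(1)})$.

Suppose that an automorphism $(\alpha,\beta)$ of $G$, with $\alpha\in Aut(P)$, maps $S^{(0)}$ to $S^{(1)}$. In both sets, the fibre over $r_iz^e$ has translation stabilizer $\{v:v_i=0\}$. So $\beta$ permutes these subgroups, and hence permutes the coordinate axes. It must then preserve $W$, so it fixes each axis. Say it multiplies the $i$-th coordinate by $\beta_i$.

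The sets $S_i$ now force $\alpha(r_iz^e)=r_iz^{e+\psi_i(\beta_i)}$ for all $e$. In particular $\alpha$ fixes $z$, and so it fixes $r_1\cdots r_m\in Z$. This gives $\sum_i\psi_i(\beta_i)=0$. But then $T_0$ is mapped to $T_0$ and not to $T_1$, a contradiction.
\end{proof}

For $P=Q$ or $\Z_2^3$, let $y_1,y_2,y_3$ be the nonzero elements of $V=\Z_2^2$. Put $F(0)=0$ and $F(y_i)=1$. Then $d_i$ is the characteristic function of $\{0,y_i\}$, and the hypotheses hold. So
\begin{equation}\label{three}
R\times\Z_{p_1}\times\Z_{p_2}\times\Z_{p_3}\text{ is not a DCI-group for any odd primes }p_1,p_2,p_3.
\end{equation}

For $P=\Z_3^5$, let $y_1,\dots,y_4$ be the standard basis of $V=\Z_3^4$ and $y_5=-(1,1,1,1)$. Put $F=-e_3$, where $e_k$ is the $k$-th elementary symmetric polynomial in four variables. For $i\le4$ the function $d_i$ does not involve $x_i$, and $d_1+\dots+d_4=-2e_2$. Also $d_5=2e_2+1$ and $e_2(x+y_5)=e_2(x)$. So the hypotheses hold, and $\Z_3^5\times\Z_7^5$ is not a DCI-group.

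The second example comes from left and right multiplication on the $24$ Hurwitz units. Compare Spiga's ternary example on $Q\times\Z_3$ \cite{Spi}.

\begin{prop}\label{cell}
If $q\equiv1\pmod3$ is prime, then $G=Q\times\Z_3\times\Z_q$ is not a DCI-group.
\end{prop}
\begin{proof}
Let $\gamma$ be the automorphism $i\mapsto j\mapsto k\mapsto i$ of $Q$. Let $\mu\in\Z_q^*$ have order $3$, and let $\Sigma=\{1,i,j,k\}$. Put
\begin{gather*}
S_0=\{(\pm i,0,1),(\pm j,0,\mu),(\pm k,0,\mu^2)\},\\
S=S_0\cup(\Sigma\times\{1\}\times\Z_q),\qquad S'=S_0\cup(\Sigma^{-1}\times\{1\}\times\Z_q).
\end{gather*}
We have $x\Sigma^{-1}\gamma(x)^{-1}=\Sigma^{-1}$ for all $x\in Q$. For $x=i$, the elements $1,-i,-j,-k$ go to $-k,-j,-i,1$. Applying $\gamma$ gives the case $x=j$, and $i,j$ generate $Q$.

Define $f(x,n,v)=(\gamma^n(x^{-1}),n,\mu^nv)$, and let $g=(x,n,v)$. For $s=(y,0,w)\in S_0$ we get
\[ f(g)^{-1}f(gs)=(\pm\gamma^n(y),0,\mu^nw)\in S_0. \]
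For $s=(y,1,w)$ with $y\in\Sigma$, the second coordinate of $f(g)^{-1}f(gs)$ is $1$ and the first is $\gamma^n(x\gamma(y)^{-1}\gamma(x)^{-1})\in\Sigma^{-1}$. So $Cay(G,S)\cong Cay(G,S')$.

An automorphism mapping $S$ to $S'$ is trivial on $\Z_3$ and preserves $S_0$. So it multiplies $\Z_q$ by a power of $\mu$, and its restriction $\alpha$ to $Q$ permutes the pairs $\pm i,\pm j,\pm k$ as a power of $\gamma$ does. Also $\alpha(\Sigma)=\Sigma^{-1}$. Composing $\alpha$ with a power of $\gamma$ gives an automorphism sending $i,j,k$ to $-i,-j,-k$. This is impossible, since $(-i)(-j)=k$.
\end{proof}

If $R\times A$ is a DCI-group, then $A$ has no element of order $p^2$ \cite{Muz97}. By \eqref{three}, $|A|$ is then a product of at most two primes. Together with Propositions~\ref{positive} and~\ref{cell}, this proves Theorem~\ref{main} and Corollary~\ref{conj}.

\section{Main result for undirected graphs}\label{und}

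We now prove Theorem~\ref{undir}. For the positive statements, take two regular subgroups of the automorphism group of an undirected graph and apply Steps 1--3 with $A=\Z_n$. By Lemmas~\ref{abel} and~\ref{coord} we have \eqref{star}, and we may assume that $\sigma$ is crossed.

If $R=Q$, then $\phi(ra)=\sigma(r^{-1})\beta(a^{-1})$ is an isomorphism with $c(\phi(g))=c(g^{-1})$. Lemmas~\ref{crit} and~\ref{babai} give (a).

Let $R=\Z_2^3$. By Theorem~\ref{main}, we need only treat $n$ with three prime factors, one of which, say $p$, is congruent to $3$ modulo $4$. We may assume that no $\tau_r$ satisfies \eqref{tau}. Let $r_1,r_2,r_1r_2$ represent the nontrivial cosets of $Z$. By Lemma~\ref{alt}, the three corresponding subgroups $D_r$ of $A$ are pairwise incomparable. So they are either the three subgroups of prime order or the three of prime index. Lemma~\ref{link}(d) excludes the first possibility.

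Choose $r$ with $|A:D_r|=p$, and $s$ in another nontrivial coset. By Lemmas~\ref{abel}, \ref{steps}(b) and~\ref{alt}, $t_s$ acts on the $D_r$-orbits in $A0$ as a nontrivial multiplier of $2$-power order. Since $p\equiv3\pmod4$, this multiplier is $-1$. Now \eqref{move} gives $c(rza)=c(ra^{-1})$ for all $a\in A$. So the isomorphism $\phi(xa)=\sigma(\tau_r(x))\beta(a)$ satisfies $c(\phi(g))\in\{c(g),c(g^{-1})\}$, and Lemmas~\ref{crit} and~\ref{babai} apply again.

For the negative statements, let $S^{(0)}$ and $S^{(1)}$ be the connection sets that prove \eqref{three} for $G=\Z_2^3\times\Z_{p_1p_2p_3}$. If all $p_i\equiv1\pmod4$, then $\psi_i(-1)=0$. Both sets are then closed under inversion, so $G$ is not a CI-group.

Finally, let the $p_i$ be arbitrary and let $p_4$ be a fourth odd prime. In $G\times\Z_{p_4}$ consider the inverse-closed sets
\[ \big(S^{(e)}\times\{1\}\big)\cup\big((S^{(e)})^{-1}\times\{-1\}\big)\qquad(e=0,1). \]
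Their Cayley graphs are isomorphic by $f\times id$. A group automorphism mapping one set to the other acts on $\Z_{p_4}$ as $\pm1$. After composing with inversion if necessary, it maps $S^{(0)}$ to $S^{(1)}$, which is impossible. Since subgroups of CI-groups are CI-groups, $\Z_2^3\times\Z_n$ is not a CI-group when $n$ has at least four prime factors.\qed

\end{document}
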